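\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtr}{\mathrm{d}_{\mathrm{tr}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Cutoff for Casimir semigroups]{Sharp trace distance bounds and cutoff for\\ Casimir quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
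We study the quantum Markov semigroups generated by the Casimir element of a semisimple Lie algebra in an irreducible representation. Bertini, De Sole and Posta proved that they converge in trace distance at the rate of the spectral gap, with a prefactor depending on the Lie algebra. For simple Lie algebras of rank $r$ we show that the best prefactor is of order $r^{3/2}$, and that cutoff occurs exactly when both the rank and the Casimir eigenvalue diverge. We also prove a bound that does not depend on the rank, and we find the cutoff time for two large classes of representations. One ingredient is a curvature criterion for cutoff that applies to general quantum Markov semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mf g$ be a complex semisimple Lie algebra of rank $r$ and let $V$ be a finite dimensional irreducible $\mf g$-module. The Casimir element, acting on $\End(V)$ by commutators, defines a \emph{quantum Markov semigroup} (QMS) $P_t=e^{tL}$. It describes a quantum system subject to isotropic random rotations, and its stationary state $\sigma$ is the normalized trace. We ask how the worst case trace distance
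\[
d(t):=\sup_\rho\,\dtr(\rho P_t,\sigma)
\]
depends on $\mf g$ and on $V$.

By spectral methods, Bertini, De Sole and Posta \cite[Thm.4.1]{BDP} proved that $d(t)\le A(\mf g)\,e^{-\gap(-L)t}$ with a constant independent of $V$, and they computed the smallest possible gap for each simple $\mf g$. The rate cannot be improved, but it is the prefactor that decides when the bound becomes informative. For simple $\mf g$ the constant produced by their proof is at least exponential in $r^2$.

A second approach is transference \cite{Ba}, which bounds $d(t)$ by the total variation distance from equilibrium of Brownian motion on the corresponding compact group. Together with the cutoff theorem of M\'eliot \cite{Me} for the classical groups, it shows that $d(t)$ is small after time $2\log r+O(1)$, in the normalization used here. This estimate does not see the representation. We will find that, for large $r$, it is not sharp for any irreducible $V$. Modified logarithmic Sobolev inequalities are also available for transferred semigroups, see e.g.\ \cite{GJLL}, but through Pinsker's inequality they give a prefactor that grows with $\dim V$.

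A sequence of semigroups has \emph{cutoff} if $d(t)$ drops from nearly $1$ to nearly $0$ in a time window much shorter than the mixing time. For QMS this notion was studied in \cite{KRW}. In the commutative case, Salez \cite{Sa} for diffusions, and Pedrotti and Salez \cite{PS} for general Markov processes, proved that positive Bakry-\'Emery curvature bounds the width of the window. They use that all observables have zero variance in a Dirac mass, which is false for pure quantum states. In Section~\ref{s:2} we get around this difficulty and prove a non-commutative version of the worst case estimate of \cite{PS}.

Our main results are in Section~\ref{s:3}. The upper bounds rest on two estimates. The first compares the spectrum of $L$ with that of a flag manifold. The second is a gradient bound whose decay rate is twice the one given by the curvature. Neither requires knowing the slowest initial state. This matters because highest weight states need not be extremal for covariant channels \cite{Re}. The sums over representations needed for both are estimated in Appendix~\ref{app}.

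More precisely, let $\lambda$ be the highest weight of $V$, let $s\le r$ be the number of its non-zero Dynkin labels, and let $c_\lambda$ be its Casimir eigenvalue. We prove that, for a \emph{universal} constant $A$,
\[
d(t)\le A\,r\sqrt s\;e^{-\gap(-L)t},\qquad
d(t)\le A\sqrt{c_\lambda}\;e^{-t/2},\qquad
d(t+u)\le \frac{A\,e^{-u/2}}{\sqrt{1-d(t)}} .
\]
For simple $\mf g$ we also prove lower bounds. They show that the best constant $A(\mf g)$ is of order $r^{3/2}$, that the slowest representations mix in time $\frac32\log r+O(1)$, and that cutoff occurs if and only if $\min\{r,c_\lambda\}\to\infty$. The mixing time equals
\[
\log\min\{c_\lambda,\,r\sqrt s\}+O(1)
\]
when $\lambda$ has few non-zero coordinates, and also when its non-zero labels are large. This formula fails for some other weights, as the spin representation shows. For a general weight we locate the cutoff time only within a factor $3$.

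\section{Mixing window for quantum Markov semigroups}\label{s:2}

In this section $(P_t)_{t\ge0}$ is any QMS on a matrix algebra $\mc A$, with generator $L$. We assume that $P_ta\to\sigma(a)\ind$ as $t\to\infty$ for a faithful state $\sigma$. Reversibility is not needed.

\subsection*{Trace distance and variance}

We write $\|\cdot\|$ for the operator norm and identify states with density matrices, so that $\dtr(\rho,\sigma)=\frac12\tr|\rho-\sigma|$. By duality,
\begin{equation}\label{dual}
d(t)=\sup_\rho\,\dtr(\rho P_t,\sigma)
=\frac12\,\sup_{a=a^*,\ \|a\|\le1}\big\|P_ta-\sigma(a)\ind\big\| .
\end{equation}
The function $d$ is continuous, non-increasing and strictly smaller than $1$. For $\epsilon\in(0,1)$ let $\tmix(\epsilon):=\inf\{t\ge0\colon d(t)\le\epsilon\}$. A sequence of QMS has \emph{cutoff} if $\tmix(1-\epsilon)/\tmix(\epsilon)\to1$ for every $\epsilon\in(0,1/2)$.

For $b=b^*$ set $\Var_\rho(b):=\rho(b^2)-\rho(b)^2$. As in \cite{PS}, we exploit the common part of two probabilities that are not mutually singular.

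\begin{lemma}\label{l:var}
For every state $\rho$ and every self-adjoint $b$,
\[
\big(1-\dtr(\rho,\sigma)\big)\,\big(\rho(b)-\sigma(b)\big)^2\le 2\Var_\rho(b)+2\Var_\sigma(b).
\]
\end{lemma}

\begin{proof}
Let $\nu_1,\nu_2$ be the spectral distributions of $b$ in the states $\rho,\sigma$. Their total variation distance is at most $\dtr(\rho,\sigma)$, so $\nu_1\wedge\nu_2$ has mass at least $1-\dtr(\rho,\sigma)$. Integrate the inequality $(\rho(b)-\sigma(b))^2\le2(x-\rho(b))^2+2(x-\sigma(b))^2$ against this measure.
\end{proof}

\subsection*{A curvature criterion}

Let $2\Gamma(a,b):=L(ab)-(La)b-a(Lb)$. For self-adjoint $a$ write $\Gamma(a):=\Gamma(a,a)\ge0$ and $2\Gamma_2(a):=L\Gamma(a)-\Gamma(La,a)-\Gamma(a,La)$. Differentiating $P_{t-w}\big((P_wa)^2\big)$ in $w$ gives
\begin{equation}\label{interp}
P_t(a^2)-(P_ta)^2=2\int_0^tP_{t-w}\,\Gamma(P_wa)\,dw .
\end{equation}

\begin{theorem}\label{t:window}
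Assume that, for some $\gamma>0$, $\Gamma_2(a)\ge\gamma\,\Gamma(a)$ for all self-adjoint $a$. Then, for every self-adjoint $b$ and $t\ge0$,
\begin{equation}\label{lip}
\big\|P_tb-\sigma(b)\ind\big\|^2\le\frac{4\,\|\Gamma(b)\|}{\gamma\,(1-d(t))} .
\end{equation}
In particular, for $t\geq0$ and $u>0$,
\begin{equation}\label{window}
d(t+u)^2\le\frac1{(e^{2\gamma u}-1)\,(1-d(t))} .
\end{equation}
\end{theorem}

By \eqref{window}, $\tmix(\epsilon)-\tmix(1-\epsilon)\le(2\gamma)^{-1}\log(1+\epsilon^{-3})$. Cutoff therefore holds as soon as $\gamma\,\tmix(1/2)\to\infty$.

\begin{proof}
We begin with the usual Bakry-\'Emery argument \cite[\S4.7]{BGL}. By assumption, $w\mapsto e^{-2\gamma w}P_w\Gamma(P_{t-w}a)$ is non-decreasing in the operator order. Hence $\Gamma(P_ta)\le e^{-2\gamma t}P_t\Gamma(a)$, and \eqref{interp} yields
\begin{equation}\label{local}
\frac{e^{2\gamma t}-1}{\gamma}\,\Gamma(P_ta)\le P_t(a^2)-(P_ta)^2\le\frac{\|\Gamma(a)\|}{\gamma}\,\ind .
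\end{equation}
Letting $t\to\infty$ in the upper bound we get $\Var_\sigma(b)\le\|\Gamma(b)\|/\gamma$.

For any state $\rho$,
\begin{equation}\label{total}
\Var_{\rho P_t}(b)=\rho\big(P_t(b^2)-(P_tb)^2\big)+\Var_\rho(P_tb).
\end{equation}
The last term can be large even when $\rho$ is pure. However, the norm in \eqref{lip} is attained on an \emph{eigenvector} of $P_tb$, and for the corresponding state $\rho$ this term vanishes. For this state, $\Var_{\rho P_t}(b)\le\|\Gamma(b)\|/\gamma$ and $|\rho P_t(b)-\sigma(b)|=\|P_tb-\sigma(b)\ind\|$. Lemma~\ref{l:var}, applied to $\rho P_t$, gives \eqref{lip}.

Finally, take $b=P_ua$ with $a=a^*$ and $\|a\|\le1$. The lower bound in \eqref{local} gives $\|\Gamma(b)\|\le\gamma/(e^{2\gamma u}-1)$, so \eqref{window} follows from \eqref{dual} and \eqref{lip}.
\end{proof}

\section{Semigroups generated by the Casimir element}\label{s:3}

From now on $C$ denotes a positive universal constant, whose value may change from line to line. We make no attempt to optimize such constants.

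\subsection*{A first example}

Consider $k$ bosons in $n$ modes. Their Hilbert space is the $k$-th symmetric power of $\bb C^n$, on which the elementary matrices $E_{x,y}$ act as hopping operators. The generator is
\[
La=-\frac1{2n}\sum_{x,y=1}^n[E_{x,y},[E_{y,x},a]] .
\]
For $k=1$ it is the depolarizing generator and $d(t)=(1-1/n)e^{-t}$. For fixed $n$, the mixing time is bounded in $k$ by \cite{BDP}. Thus neither many modes nor many particles alone can slow down the convergence. The results below give, uniformly in $k\ge1$ and $n\ge2$,
\begin{equation}\label{bosons}
\tmix(\epsilon)=\log\min\{k,n\}+O_\epsilon(1).
\end{equation}

\subsection*{Setting and main results}

We use the normalization of \cite{BDP} and refer to \cite{GW} for representation theory. Let $\mf g$ be semisimple of rank $r$, with compact real form $\mf g_0$. Let $\{\ell_j\}$ be a basis of $i\mf g_0$ that is orthonormal for the Killing form. Fix a Cartan subalgebra $\mf h$, the complexification of a maximal abelian subalgebra of $\mf g_0$. Denote by $\alpha_i$ the simple roots, by $\wp_i$ the fundamental weights, and by $\delta$ the half sum of the positive roots. On the irreducible module $V_\mu$ the Casimir element $\sum_j\ell_j^2$ acts as the scalar $c_\mu=(\mu|\mu+2\delta)$, where the inner product comes from the Killing form. For the adjoint module of a simple Lie algebra this scalar is $1$.

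Let $V=V_\lambda$ with $\lambda=\sum_ik_i\wp_i\ne0$, endowed with an inner product for which the $\ell_j$ are self-adjoint. Let $v\in V$ be a unit highest weight vector. On $\mc A=\End(V)$ we consider
\[
L:=-\sum_j\ad_{\ell_j}^2,\qquad\text{for which}\qquad\Gamma(a)=\sum_j[\ell_j,a]^*[\ell_j,a]\quad\text{if }a=a^* .
\]
We abbreviate $\gap:=\gap(-L)$ and define
\[
s:=\#\{i\colon k_i\neq0\},\qquad s':=\#\{i\colon k_i\ge8r\}.
\]

Let $G$ be the compact adjoint group. It acts on $\mc A$ by $a\mapsto gag^{-1}$. Its irreducible representations are indexed by the set $\widehat G$ of dominant weights in the root lattice. We use two facts from \cite[\S4 and App.A]{BDP}. First, $\gap\le1$ and $c_\mu\ge1/2$ for every non-zero $\mu\in\widehat G$. The smallest such $c_\mu$ is $1$ in types $A_r,D_r$ and $r/(r+1)$ in type $C_r$. Second, the hypothesis of Theorem~\ref{t:window} holds with $\gamma=1/4$.

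\begin{theorem}\label{t:upper}
There is a universal constant $A$ such that, for every semisimple $\mf g$, every non-trivial irreducible module $V$ and all $t,u\ge0$,
\begin{align}
d(t)&\le A\,r\sqrt s\;e^{-\gap\, t},\label{U1}\\
d(t)&\le A\sqrt{c_\lambda}\;e^{-t/2},\label{U2}\\
d(t+u)&\le A\,e^{-u/2}\,\big(1-d(t)\big)^{-1/2}.\label{U3}
\end{align}
If $\mf g$ is simple, then \eqref{U1} holds in the stronger form
\begin{equation}\label{U4}
d(t)\le A\,\big(r\sqrt s\;e^{-t}\big)^{\gap}.
\end{equation}
\end{theorem}

Testing \eqref{dual} on an eigenvector of $L$ gives
\begin{equation}\label{trivial}
d(t)\ge\tfrac12\,e^{-\gap\, t}\ge\tfrac12\,e^{-t}.
\end{equation}
The $7$-dimensional module of $G_2$ has $\gap=1/2$ \cite[App.A]{BDP}, so the rate $1/2$ in \eqref{U2} and \eqref{U3} is the best universal one.

The lower bounds require coordinates. A simple Lie algebra of rank $r\ge9$ is $\mf{sl}_n$, $\mf{so}_n$ or $\mf{sp}_n$, where $n$ is the dimension of the defining module. We write weights as $\mu=\sum_i\mu_ie_i$ in the standard basis. For $\mf{sl}_n$ the coordinates are defined up to a common shift, which we fix by $\mu_{\lceil n/2\rceil}=0$. Then
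\begin{equation}\label{cas}
c_\mu=
\begin{cases}
\frac1{2n}\Big(\sum_i\mu_i^2-\frac1n\big(\sum_i\mu_i\big)^2+\sum_i(n+1-2i)\mu_i\Big)&\text{for }\mf{sl}_n,\\[4pt]
\frac1{2(n-2)}\sum_i\mu_i(\mu_i+n-2i)&\text{for }\mf{so}_n,\\[4pt]
\frac1{2(n+2)}\sum_i\mu_i(\mu_i+n+2-2i)&\text{for }\mf{sp}_n.
\end{cases}
\end{equation}
Let $q\in[1,r]$ be the number of non-zero coordinates of $\lambda$. If $r\le8$ we set $q:=r$. Finally, let
\[
M:=\min\{c_\lambda,r\},\qquad R:=\min\{c_\lambda,r\sqrt s\},
\]
and note that $M\le R\le\max\{M,M^{3/2}\}$.

\begin{theorem}\label{t:lower}
There is a universal constant $A$ such that, for every simple $\mf g$, every non-trivial irreducible module $V$ and all $t\ge0$,
\begin{align}
1-d(t)&\le\frac{A\,e^t}{r\sqrt{s'}}\qquad\text{if }s'\ge1,\label{L1}\\
1-d(t)&\le\frac AM\Big(e^t+\frac qr\,e^{2t}\Big).\label{L2}
\end{align}
\end{theorem}

\begin{corollary}\label{c:main}
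The following statements hold for simple Lie algebras.
\begin{itemize}
\item[(i)] Let $A(\mf g)$ be the smallest constant such that $d(t)\le A(\mf g)e^{-\gap\, t}$ for all $V$ and $t$. Then $r^{3/2}/C\le A(\mf g)\le Cr^{3/2}$.
\item[(ii)] For each $\epsilon\in(0,1)$ there is $C_\epsilon$, depending only on $\epsilon$, such that
\[
\tfrac12\log M-C_\epsilon\le\tmix(\epsilon)\le\log R+C_\epsilon,\qquad
\tmix(\epsilon)-\tmix(1-\epsilon)\le C_\epsilon .
\]
A sequence of pairs $(\mf g,V)$ has cutoff if and only if $M\to\infty$.
\item[(iii)] Let $B\ge1$. If $s\le Bs'$, or if $qR\le Br$, then $|\tmix(\epsilon)-\log R|$ is bounded by a constant depending only on $\epsilon$ and $B$.
\end{itemize}
\end{corollary}

The first condition in (iii) covers the weight $k\lambda_0$ for every dominant $\lambda_0\ne0$ and every $k\ge8r$. When $\lambda_0$ is regular, the mixing time is $\frac32\log r+O(1)$. The second condition covers all weights with $c_\lambda\le\sqrt r$, because \eqref{cas} implies $q\le Cc_\lambda$. It also covers all weights with bounded $q$, because $s\le q+1$. This gives \eqref{bosons}.

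\subsection*{Two spectral sums}

For a non-empty set $S\subset\{1,\dots,r\}$ let $K_S\subset G$ be the stabilizer of $\sum_{i\in S}\wp_i$ under the coadjoint action. This group is connected, and it fixes the $|S|$-dimensional space
\[
\mf z_S:=\{h\in\mf h\colon\alpha_i(h)=0\text{ for all }i\notin S\}.
\]
If $S=\{i\colon k_i\ne0\}$, it also fixes $|v\rangle\langle v|$. We denote by $V_\mu^{K_S}$ the space of $K_S$-fixed vectors in $V_\mu$ and set
\[
Z(t):=\sum_{\mu\in\widehat G}(\dim V_\mu)^2e^{-2c_\mu t},\qquad
\Theta_S(t):=\sum_{\mu\in\widehat G\setminus\{0\}}\dim V_\mu\,\dim V_\mu^{K_S}\,e^{-2c_\mu t}.
\]
Thus $Z-1$ and $\Theta_S$ are the $\chi^2$-divergences from equilibrium of the heat kernels on $G$ and on the flag manifold $G/K_S$. The following statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{p:sums}
There is a universal constant $C_0\ge1$ such that, for every simple $\mf g$ and every non-empty $S$,
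\begin{align}
\log Z(t)&\le C_0\,r^2e^{-t}&&\text{for }t\ge C_0,\label{sum1}\\
\Theta_S(t)&\le1&&\text{for }t\ge t_S:=\log\big(C_0\,r\sqrt{|S|}\big).\label{sum2}
\end{align}
\end{proposition}

\subsection*{Bounding the gradient by the Fisher information}

With $\gamma=1/4$, the estimate \eqref{local} shows that $\Gamma(P_ta)$ decays like $e^{-t/2}$. We now double this rate. The idea of bounding a gradient by the Fisher information matrix of the heat kernel is classical, see \cite{BB} for Carnot groups. Here the matrix is scalar by symmetry, and \eqref{sum1} controls it long before the heat kernel has mixed.

\begin{proposition}\label{p:grad}
Let $\mf g$ be semisimple. For every self-adjoint $a\in\mc A$ and $t\ge C_0+1$,
\[
\|\Gamma(P_ta)\|\le C_0\,e^{1-t}\,\|a\|^2 .
\]
\end{proposition}

\begin{proof}
For functions on $G$ let $\partial_jf(g):=\frac d{dx}f(e^{ix\ell_j}g)|_{x=0}$ and $\Delta:=\sum_j\partial_j^2$. Let $p_t$ be the heat kernel of $\Delta$ with respect to the Haar probability. It is a smooth positive class function, $\int p_t^2\,dg=Z(t)$, and $P_ta=\int p_t(g)\,gag^{-1}dg$. Setting $\phi_j:=\partial_j\log p_t$ and integrating by parts,
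\begin{equation}\label{parts}
i[\ell_j,P_ta]=-\int_G\phi_j(g)\,gag^{-1}\,p_t(g)\,dg .
\end{equation}

Assume first that $\mf g$ is simple. The matrix $\int\phi_j\phi_k\,p_t\,dg$ defines an invariant quadratic form on $\mf g_0$. It therefore equals $\delta_{jk}I(t)/\dim\mf g$, where $I(t):=\sum_j\int(\partial_jp_t)^2/p_t\,dg$. The Fisher information $I$ is non-increasing in $t$, because it is a convex, translation invariant functional and $p_{t+u}$ is an average of translates of $p_t$. It is also minus the derivative of the non-negative function $\int p_t\log p_t\,dg$. By Jensen's inequality and \eqref{sum1},
\[
I(t)\le\int_G p_{t-1}\log p_{t-1}\,dg\le\log Z(t-1)\le C_0\,r^2e^{1-t}.
\]
Since $\dim\mf g\ge r^2$, the $\phi_j$ are orthogonal in $L_2(p_t\,dg)$ and have squared norm at most $C_0e^{1-t}$.

The same conclusion holds for semisimple $\mf g$, if the basis $\{\ell_j\}$ is adapted to the simple ideals. Indeed, $p_t$ is then a product and each $\phi_j$ has mean zero.

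Given $\xi\in V$, apply Bessel's inequality to the coordinates of the function $g\mapsto gag^{-1}\xi$. By \eqref{parts} we obtain $\sum_j|[\ell_j,P_ta]\xi|^2\le C_0e^{1-t}\|a\|^2|\xi|^2$, as required.
\end{proof}

\subsection*{Upper bounds on the trace distance}

\begin{proof}[Proof of Theorem \ref{t:upper}]
We start with \eqref{U3}. For $u\ge C_0+1$ it follows from \eqref{dual}, from \eqref{lip} with $b=P_ua$, and from Proposition~\ref{p:grad}. For smaller $u$ it holds because $d\le1$.

To prove \eqref{U2} we use the semigroup proof of the Bonnet-Myers theorem, as in \cite{LMP,WZ}. For $b=b^*$, the operator $-Lb$ is the sum of $\sum_j\ell_j[\ell_j,b]$ and its adjoint. Since $\sum_j\ell_j^2=c_\lambda\ind$, the Cauchy-Schwarz inequality gives $\|Lb\|\le2\sqrt{c_\lambda}\,\|\Gamma(b)\|^{1/2}$. Hence, for $a=a^*$ and $t\ge C_0+1$,
\[
\|P_ta-\sigma(a)\ind\|\le\int_t^\infty\|LP_wa\|\,dw\le C\sqrt{c_\lambda}\;e^{-t/2}\|a\| .
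\]
For smaller $t$ it suffices to know that $c_\lambda\ge1/4$. This holds because $L\ell_j=-\ell_j$, while $La=2\sum_j\ell_ja\ell_j-2c_\lambda a$ has norm at most $4c_\lambda\|a\|$.

We turn to \eqref{U1} and \eqref{U4}. Let $\mc B_\mu\subset\mc A$ be the isotypic component of type $\mu\in\widehat G$, on which $-L=c_\mu$. Let $\{f_{\mu,i}\}$ be a basis of $\mc B_\mu$ that is orthonormal for $\sigma(a^*b)$. The $\chi^2$ bound of \cite[Thm.2.5]{BDP}, which builds on \cite{TKRWV}, reads
\begin{equation}\label{chi2}
4\,\dtr(\rho P_t,\sigma)^2\le\sum_{\mu\ne0}e^{-2c_\mu t}\sum_i|\rho(f_{\mu,i})|^2 .
\end{equation}
As observed in the proof of \cite[Thm.4.2]{BDP}, Schur's lemma gives $\sum_if_{\mu,i}^*f_{\mu,i}=\dim(\mc B_\mu)\ind$. Since $|\rho(f)|^2\le\rho(f^*f)$, we get
\[
4\,d(t)^2\le\vartheta(t):=\sum_{\mu\ne0}\dim(\mc B_\mu)\,e^{-2c_\mu t}.
\]

Let $S=\{i\colon k_i\ne0\}$. The element $|v\rangle\langle v|\in V\otimes V^*$ is the product of a highest and a lowest weight vector, so it generates the $\mf g$-module $\mc A$, see \cite{PRV}. An intertwiner $\mc A\to V_\mu$ is thus determined by its value on $|v\rangle\langle v|$, and this value is fixed by $K_S$. Hence
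\begin{equation}\label{mult}
\dim\mc B_\mu\le\dim V_\mu\,\dim V_\mu^{K_S}.
\end{equation}
If $\mf g$ is simple, \eqref{sum2} now gives $\vartheta(t_S)\le1$, and therefore
\begin{equation}\label{theta}
\vartheta(t)\le\big(C_0\,r\sqrt s\;e^{-t}\big)^{2\,\gap}\qquad\text{for }t\ge t_S .
\end{equation}
This proves \eqref{U4}, which for $t\le t_S$ follows from $d\le1$.

If $\mf g$ is semisimple, then $P_t$ is the tensor product of the semigroups of the simple ideals that act non-trivially on $V$. Label their data by $i$. Then $1+\vartheta=\prod_i(1+\vartheta_i)$ and $\gap=\min_i\gap_i$. Put $x:=C_0r\sqrt s\,e^{-\gap\, t}$. We may assume $x\le1$, and then $t\ge\log(C_0r\sqrt s)$ because $\gap\le1$. So \eqref{theta} applies to every factor, and
\[
\sum_i\vartheta_i(t)\le\sum_iC_0^2\,r_i^2s_i\,e^{-2\,\gap\, t}\le x^2 .
\]
Thus $\vartheta(t)\le e^{x^2}-1\le2x^2$, which is \eqref{U1}.
\end{proof}

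\subsection*{Lower bounds on the trace distance}

Theorem~\ref{t:lower} is trivial for $r\le8$ once $A$ is large enough, so in this subsection $\mf g$ is simple with $r\ge9$. The initial state will be $\rho=|v\rangle\langle v|$. The next lemma says that this state is well localized in the directions where $\lambda$ is large.

\begin{lemma}\label{l:loc}
Let $S'=\{i\colon k_i\ge8r\}$ and let $h\in\mf z_{S'}$ have norm one for the Hermitian product on $\mf g$ given by the Killing form. Then
\[
\dim V\int_G|\langle v,gv\rangle|^2\,\langle h,gh\rangle\,dg\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Write $\xi:=v\otimes h\in V\otimes\mf g$ as the sum of its isotypic components $\xi_\nu$. All of them have weight $\lambda$. By the Schur orthogonality relations on the universal cover of $G$, the quantity to be estimated is
\[
\dim V\int\overline{\langle v,gv\rangle}\,\langle\xi,g\xi\rangle\,dg=|\xi_\lambda|^2 .
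\]

Suppose that $\nu\ne\lambda$ and $\xi_\nu\ne0$. The raising operators of the roots $\alpha_i$, $i\notin S'$, annihilate $\xi$ and hence $\xi_\nu$. Since $\xi_\nu$ is not a highest weight vector, $\lambda+\alpha_i$ is a weight of $V_\nu$ for some $i\in S'$. So $\nu-\lambda-\alpha_i$ is a non-negative combination of simple roots, and
\[
c_\nu-c_\lambda\ge2(\nu-\lambda|\lambda)\ge2(\alpha_i|\lambda)=k_i(\alpha_i|\alpha_i)\ge2 .
\]
In the last step we used that, by the quadratic part of \eqref{cas}, every root has squared length at least $1/(4r)$.

On the other hand, $\langle h,[\ell_j,h]\rangle=0$ for all $j$, because $\mf h$ is abelian. The expectation of the Casimir element in $\xi$ is therefore $c_\lambda+1$. It follows that $2(1-|\xi_\lambda|^2)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
We first prove \eqref{L1}. Let $K:=K_{S'}$ and $\omega:=\int_Kk\rho k^{-1}dk$, and set
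\[
Q_t(g):=\dim V\;(\rho P_t)(g\omega g^{-1}),\qquad g\in G .
\]
Since $\dim V\int g\omega g^{-1}dg=\ind$, the function $Q_t$ is the density of the outcome of a measurement in the state $\rho P_t$. In the state $\sigma$ this outcome is uniform. Hence $\|Q_t-1\|_1\le2d(t)$, where $\|\cdot\|_p$ is the norm of $L_p(G)$. Moreover $Q_t=e^{t\Delta}Q_0$, so by Plancherel's formula
\[
\|Q_t-1\|_2^2=\sum_{\mu\ne0}\dim V_\mu\;\|F_\mu\|_{\mathrm{HS}}^2\;e^{-2c_\mu t},\qquad
F_\mu:=\int_GQ_0(g)\,g|_{V_\mu}\,dg .
\]
Each $F_\mu$ is a contraction. It vanishes on the orthogonal complement of $V_\mu^K$, because $Q_0$ is right $K$-invariant. For the adjoint module, Lemma~\ref{l:loc} gives $\langle h,F_\mu h\rangle\ge1/2$ for every unit vector $h\in\mf z_{S'}$, since $K$ fixes $h$. We deduce
\[
\tfrac14\,r^2s'\,e^{-2t}\le\|Q_t-1\|_2^2\le\Theta_{S'}(t).
\]

The Killing metric has Ricci curvature $1/4$. By the Bakry-\'Emery theorem \cite[Thm.5.2.3 and Prop.5.7.1]{BGL}, $e^{t\Delta}$ is a contraction from $L_2$ to $L_4$ when $e^{t/2}\ge3$, and in particular for $t=3$. Let $T:=t_{S'}+3$ and $f:=Q_T-1$. By \eqref{sum2} and the last display, $\|f\|_4\le1$ and $\|f\|_2\ge(2C_0e^3)^{-1}$. H\"older's inequality $\|f\|_2^3\le\|f\|_1\|f\|_4^2$ then gives $d(T)\ge1/C$. For $t\le T$, the bound \eqref{U3} with $u=T-t$ now yields $1-d(t)\le Ce^{t-T}$. For $t\geq T$ this inequality is trivial, and \eqref{L1} follows.

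To prove \eqref{L2} we test with an eigenvector of $L$, as in Wilson's method \cite{Wi}. Let $N:=\sum_i|\lambda_i|$. By \eqref{cas} we have $c_\lambda\le C(N+N^2/r)$, and hence
\begin{equation}\label{NM}
N^2/c_\lambda\ge M/C .
\end{equation}
Let $U=\bb C^n$ be the defining module. Let $y\in\End(U)$ act as $\operatorname{sign}(\lambda_i)$ on the vector of weight $e_i$. For $\mf{so}_n$ and $\mf{sp}_n$, let it act as $-\operatorname{sign}(\lambda_i)$ on the vector of weight $-e_i$, and as $0$ on vectors of weight zero. Then $h:=y-\tr(y)/n$ is a self-adjoint element of $\mf h$, and $\lambda(h)\ge N/2$. Indeed, $\lambda(h)=N$ for $\mf{so}_n$ and $\mf{sp}_n$, while for $\mf{sl}_n$ our choice of coordinates ensures $|\tr y|\le n/2$. Regarding $h$ as an element of $\mc A$, we have
\begin{equation}\label{mean}
P_th=e^{-t}h,\qquad\sigma(h)=0,\qquad\rho P_t(h)\ge\tfrac12Ne^{-t}.
\end{equation}

We next bound $P_w\Gamma(h)$. Let $\Omega\in\End(U)\otimes\mc A$ be the positive multiple of $\sum_j\ell_j\otimes\ell_j$ for which $\tr_U\Omega^2=c_\lambda\ind$. It commutes with the diagonal action of $\mf g$, so $[\Omega,1\otimes h]=-[\Omega,y\otimes1]$. Hence
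\[
\Gamma(h)=\tr_U\big([\Omega,y\otimes1]^*[\Omega,y\otimes1]\big)\le\Phi(y^2),
\]
where
\[
\Phi(x):=2\tr_U\big((x\otimes1)\Omega^2+\Omega(x\otimes1)\Omega\big).
\]
The map $\Phi\colon\End(U)\to\mc A$ is positive and equivariant, and $\Phi(1)=4c_\lambda\ind$.

The operator $y^2$ is a projection of rank at most $2q$. Its traceless part lies in the adjoint module for $\mf{sl}_n$, in $V_{2e_1}$ for $\mf{so}_n$, and in $V_{e_1+e_2}$ for $\mf{sp}_n$. The corresponding Casimir eigenvalues are $1$, $n/(n-2)$ and $r/(r+1)$. Therefore
\[
P_w\Gamma(h)\le4c_\lambda\Big(\frac{2q}n+e^{-wr/(r+1)}\Big)\ind\le Cc_\lambda\Big(\frac qr+e^{-w}\Big)\ind .
\]
The second inequality follows by treating $w\le r+1$ and $w>r+1$ separately.

Since $v$ is an eigenvector of $P_th$, formulae \eqref{interp} and \eqref{total} give
\[
\Var_{\rho P_t}(h)=2\int_0^te^{-2w}\rho\big(P_{t-w}\Gamma(h)\big)\,dw\le Cc_\lambda\Big(\frac qr+e^{-t}\Big).
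\]
Letting $t\to\infty$, we also get $\Var_\sigma(h)\le Cc_\lambda q/r$. Lemma~\ref{l:var}, together with \eqref{NM} and \eqref{mean}, proves \eqref{L2}.
\end{proof}

\subsection*{Optimal prefactor and cutoff}

\begin{proof}[Proof of Corollary \ref{c:main}]
(i) The upper bound is \eqref{U1}. Since $d(0)\ge1/2$, the lower bound needs a proof only for large $r$. Take $\lambda=8r(\wp_1+\dots+\wp_{r-1})$, so that $s'=r-1$.

We claim that $\gap\ge r/(r+1)$. Only type $B_r$ needs an argument. In that case, by \eqref{cas}, the only non-zero $\mu\in\widehat G$ with $c_\mu<1$ is $e_1$. The stabilizer of $\lambda$ is $U(1)^{r-1}\times SO(3)$, which fixes no non-zero vector of $V_{e_1}=\bb C^n$. So $\mc B_{e_1}=0$ by \eqref{mult}, and the claim follows.

By \eqref{L1}, $d(t)\ge1/2$ at $t=\log\big(r\sqrt{r-1}/(2A)\big)$. Thus $A(\mf g)\ge\frac12e^{tr/(r+1)}\ge r^{3/2}/C$.

(ii) Since $\gap\ge1/2$, the bounds \eqref{U2} and \eqref{U4} give $d(t)\le C(Re^{-t})^{1/2}$. Since $q\le r$, the bound \eqref{L2} gives $1-d(t)\le Ce^{2t}/M$. These are the two estimates on $\tmix(\epsilon)$. The estimate on the window is \eqref{U3} at $t=\tmix(1-\epsilon)$. Together they imply cutoff when $M\to\infty$.

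Conversely, if $M$ is bounded along a subsequence, then so are $R$ and $\tmix(1/2)$. By \eqref{trivial}, $\tmix(\epsilon)\ge\log(1/(2\epsilon))$. For $\epsilon$ small enough, the ratio $\tmix(1-\epsilon)/\tmix(\epsilon)$ thus stays below $1/2$ along this subsequence.

(iii) Only the lower bound on $\tmix(\epsilon)$ remains. If $s\le Bs'$, then \eqref{L1} gives $1-d(t)\le A\sqrt B\,e^t/R$. If $qR\le Br$, then $R\le BM$ and $q/r\le B/R$, so \eqref{L2} gives $1-d(t)\le AB\,e^t/R+AB^2(e^t/R)^2$. In both cases we conclude by taking $t=\tmix(\epsilon)$.
\end{proof}

\subsection*{The spin representation of $\mf g=\mf{so}_{2r+1}$}

We show that the lower bound in Corollary~\ref{c:main}(ii) can be attained when it differs from the upper one. Let $n=2r+1$ and let $V$ be the spin module. Here $c_\lambda=rn/(8(n-2))$, so both $M$ and $R$ are of order $r$.

The algebra $\mc A$ is generated by anticommuting self-adjoint unitaries $x_1,\dots,x_n$. For $J\subset\{1,\dots,n\}$ let $x_J$ be their ordered product over $J$. The $x_J$ with $|J|\le r$ form an orthonormal basis of eigenvectors of $-L$, with eigenvalue $j(n-j)/(2(n-2))$ for $|J|=j$. For every state $\rho$,
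\begin{equation}\label{pauli}
\sum_{|J|=j}|\rho(x_J)|^2\le(en/j)^{j/2}.
\end{equation}
Bounds of this kind are known, see \cite{Li}, and we include a short proof. The operators $x_k\otimes x_k$ are commuting self-adjoint unitaries. For $z>0$ the product $\prod_k(1+iz\,x_k\otimes x_k)$ therefore has norm $(1+z^2)^{n/2}$. Its expectation in $\rho\otimes\rho$ is $\sum_Ji^{|J|^2}z^{|J|}|\rho(x_J)|^2$. Since $i^{|J|^2}\in\{1,i\}$, the choice $z^2=j/n$ gives \eqref{pauli}.

We also have $n^{j/n}\le4j$ for $1\le j\le r$. This is obvious for $j\ge n/3$, and otherwise it follows from \eqref{convex}. Inserting \eqref{pauli} in \eqref{chi2} we find, for $u\ge0$,
\[
4\,d\big(\tfrac12\log n+u\big)^2\le\sum_{j=1}^r\Big(\frac{e^{1-u}\,n^{j/n}}j\Big)^{j/2}\le\sum_{j\ge1}\big(4e^{1-u}\big)^{j/2}.
\]
Hence $\tmix(\epsilon)=\frac12\log r+O_\epsilon(1)$.

\appendix

\section{Spectral sums for classical Lie algebras}\label{app}

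We prove Proposition~\ref{p:sums}. Estimates of such sums go back to \cite{DS}, and \cite{Me} treats compact groups and symmetric spaces after their cutoff time. We need flag manifolds, and we need the group at all times larger than a constant.

For each fixed $\mf g$ the proposition holds with some constant, because $Z(t)$ is finite for $t>0$ and $c_\mu\ge1/2$ for $\mu\ne0$. We may thus assume $r\ge9$, and we use the coordinates of \eqref{cas}. Note that $r\le n\le3r$.

\subsection*{Weights and partitions}

Every $\mu\in\widehat G$ has integer coordinates, and we associate to it two partitions $\mu^+,\mu^-$. For $\mf{sl}_n$, their parts are the absolute values of the positive and of the negative coordinates. For $\mf{so}_n$ and $\mf{sp}_n$, we set $\mu^+:=(|\mu_1|,\dots,|\mu_r|)$ and $\mu^-:=\emptyset$. Both partitions have at most $n/2$ rows, and the map $\mu\mapsto(\mu^+,\mu^-)$ is at most two-to-one. Let $m:=|\mu^+|+|\mu^-|$ be the total number of boxes. Denoting by $\bb S_\eta$ the Schur functor of the partition $\eta$, we have
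\begin{equation}\label{schur}
V_\mu\subset\bb S_{\mu^+}(\bb C^n)\otimes\bb S_{\mu^-}(\bb C^n)^* .
\end{equation}

Set $D_\eta:=\dim\bb S_\eta(\bb C^n)$ and $\varphi(\eta):=\sum j(1-j/n)$, where $j$ runs over the column lengths of $\eta$, with multiplicity. We claim that
\begin{equation}\label{caslow}
2c_\mu\ge\varphi(\mu^+)+\varphi(\mu^-)\ge\max\Big\{\frac m2,\;m-\frac{m^2}n\Big\}.
\end{equation}
For the first inequality, use $\sum_{i\le j}(n+1-2i)=j(n-j)$ in \eqref{cas}, together with $n\sum_i\mu_i^2\ge(\sum_i\mu_i)^2$ for $\mf{sl}_n$ and $\mu_i^2\ge|\mu_i|$ in the other cases. The second inequality holds because every column has length at most $\min\{n/2,m\}$.

\subsection*{The sum for the group}

Let $t\ge20$. By \eqref{schur} and \eqref{caslow}, $Z(t)\le2Y^2$, where $Y:=\sum_\eta D_\eta^2e^{-t\varphi(\eta)}$ and $\eta$ runs over the partitions with at most $n/2$ rows.

Call a column \emph{long} if its length exceeds $n/t$. Let $\zeta$ be the partition formed by the other columns of $\eta$. The module $\bb S_\eta(\bb C^n)$ is contained in the tensor product of $\bb S_\zeta(\bb C^n)$ with one exterior power for each long column. A long column of length $j$ therefore contributes to $D_\eta^2e^{-t\varphi(\eta)}$ a factor at most
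\[
\binom nj^2e^{-tj/2}\le\big(e^2t^2e^{-t/2}\big)^j\le2^{-j}.
\]
For the remaining columns we have $t\varphi(\zeta)\ge(t-1)|\zeta|$. The Cauchy identity $\sum_\zeta D_\zeta^2x^{|\zeta|}=(1-x)^{-n^2}$, see \cite[\S I.4]{Ma}, now gives
\[
Y\le(1-e^{1-t})^{-n^2}\prod_{j\ge1}(1-2^{-j})^{-1}\le4\exp(6n^2e^{-t}).
\]
Hence
\begin{equation}\label{Zbound}
Z(t)\le32\exp(12\,n^2e^{-t})\qquad\text{for }t\ge20 .
\end{equation}
This implies \eqref{sum1} for $20\le t\le T:=20+2\log n$, since in this range $n^2e^{-t}\ge e^{-20}$. For $t\ge T$, the bound $c_\mu\ge1/2$ gives $\log Z(t)\le Z(t)-1\le Z(T)e^{T-t}\le Cn^2e^{-t}$.

\subsection*{The sum for flag manifolds}

Write $s=|S|$ and $K=K_S$. We first count the fixed vectors in small representations.

\begin{lemma}\label{l:count}
If $1\le m\le n/3$, then $\dim V_\mu\,\dim V_\mu^K\le(Cn\sqrt s)^m/\sqrt{m!}$.
\end{lemma}

\begin{proof}
We replace $K$ by its preimage in the compact classical group acting on $\bb C^n$. Let $W:=\bb C^n\oplus(\bb C^n)^*$ for $\mf{sl}_n$, and $W:=\bb C^n$ otherwise. Let $H$ be the product of all the hook lengths of $\mu^+$ and $\mu^-$. By \eqref{schur} and the hook content formula, $\dim V_\mu\le(2n)^m/H$. By \eqref{schur}, Schur-Weyl duality and the hook length formula, $V_\mu$ occurs in $W^{\otimes m}$ at least $m!/H$ times. Therefore
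\[
\dim V_\mu\,\dim V_\mu^K\le\frac{(2n)^m}{m!}\dim(W^{\otimes m})^K\le\frac{(2n)^m}{m!}\Big(\dim(W^{\otimes2m})^K\Big)^{1/2}.
\]
It remains to show that
\begin{equation}\label{inv}
\dim(W^{\otimes2m})^K\le2\,(4s)^m(2m-1)!!\le2\,(8s)^m\,m! .
\end{equation}
We first pass from $K$ to a product $K'$ of full unitary, orthogonal and symplectic groups.

For $\mf{sl}_n$, $K$ is the determinant one subgroup of a product $K'$ of $s+1$ unitary groups. A scalar $z$ acts on the summands of $W^{\otimes2m}$ by powers $z^p$ with $|p|\le2m<n$. A tensor fixed by the $n$-th roots of unity is thus fixed by all unit scalars. So $K$ and $K'$ have the same fixed tensors.

For $\mf{sp}_n$, $K'=K$ is a product of at most $s$ unitary groups and at most one symplectic group.

For $\mf{so}_n$, $K$ is a product of at most $s$ unitary groups and at most one group $SO(p)$. Let $K'$ have $O(p)$ in its place. The character $\chi$ of $W$ is real, so $\int_K\chi^{2m}\le2\int_{K'}\chi^{2m}$ for the Haar probabilities. These integrals are the dimensions of the spaces of fixed tensors.

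By the first fundamental theorem of invariant theory \cite[Ch.5]{GW}, the $K'$-fixed tensors in $W^{\otimes2m}$ are spanned by products of fixed tensors of $W^{\otimes2}$, placed along a pairing of the $2m$ factors. Each unitary factor of $K'$ supplies two such quadratic tensors, and the orthogonal or symplectic factor supplies one. Their number is thus at most $2s+2\le4s$. Since there are $(2m-1)!!$ pairings, \eqref{inv} follows.
\end{proof}

We now prove \eqref{sum2}. Let $t=\log(n\sqrt s)+20+u$ with $u\ge0$.

If $m>n/3$, then $2c_\mu\ge n/6$ by \eqref{caslow}. By \eqref{Zbound}, these weights contribute to $\Theta_S(t)$ at most
\[
e^{-un/6}\,Z(20+\log n)\le32\,e^{n-un/6}.
\]

For the other weights we use
\begin{equation}\label{convex}
n^{3m/n}\le4m\qquad\text{for }1\le m\le n/3 .
\end{equation}
Indeed, $\frac{3m}n\log n-\log m$ is convex in $m$ and is at most $\log4$ at both endpoints. Since $n\sqrt s\le n^{3/2}$, the bounds \eqref{caslow} and \eqref{convex} give
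\[
e^{-2c_\mu t}\le(n\sqrt s)^{-m+m^2/n}\,e^{-um/2}\le(n\sqrt s)^{-m}(4m)^{m/2}\,e^{-um/2}.
\]
There are at most $8^m$ weights with a given value of $m$, and $m^m\le e^mm!$. By Lemma~\ref{l:count}, the weights with $1\le m\le n/3$ thus contribute at most $\sum_{m\ge1}(Ce^{-u/2})^m$.

Both contributions are at most $1/2$ once $u$ exceeds a universal constant. This completes the proof of Proposition~\ref{p:sums}. \qed

\end{document}
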